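\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Emb}{\operatorname{Emb}(S,M)}
\newcommand{\Iso}{\operatorname{Iso}(S,M)}
\newcommand{\Isop}{\operatorname{Iso}_{pw}(M)}
\newcommand{\Dp}{\operatorname{Diff}_{+}(S)}
\newcommand{\Vol}{\operatorname{Vol}_{1}(S)}
\newcommand{\Ham}{\operatorname{Ham}(M)}
\newcommand{\Iw}{\mathbf{I}_{w}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\R}{\mathbb{R}}

\title{Darboux Charts and Symplectic Reduction\\
for Weighted Isotropic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a compact oriented manifold with a volume form and let
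$(M,\omega)$ be a symplectic manifold. A theorem of B.~Lee identifies the
isodrasts of positive weighted isotropic submanifolds of $M$, carrying
Weinstein's symplectic structure, with reductions of the space of embeddings
of $S$ into $M$, carrying Donaldson's. We give a short proof, in every
dimension and with no topological assumption on $S$ or $\omega$. It rests on
one explicit coordinate system, in which the isodrasts are affine, the
quotient map changes a single coordinate, and Weinstein's form has constant
coefficients.

\medskip
\noindent\emph{Key words:} weighted isotropic submanifolds; isodrastic
foliation; symplectic reduction; Darboux coordinates; convenient calculus
\end{abstract}

\section{Introduction}

A good local model can settle many questions about a space of submanifolds at
once. The familiar example is the set of Lagrangian submanifolds near a given
one, which becomes an open set of closed 1-forms. For isotropic submanifolds
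of lower dimension, the corresponding condition on a section of the normal
bundle is a nonlinear differential equation. We will see that two
substitutions remove the nonlinearity, first from this equation and then from
the natural symplectic form.

That form goes back to Weinstein \cite{W90}. He considered Lagrangian
submanifolds carrying a density of total mass one, called their Hamiltonian
deformation classes \emph{isodrasts}, and described heuristically a symplectic
structure $\Omega$ on each isodrast. A second symplectic structure,
$\Omega^{D}$, lives on the space of maps from a compact manifold $S$ with
volume form $\eta_0$ to a symplectic manifold $(M,\omega)$. It was studied by
Marsden and Weinstein \cite{MW} and by Donaldson \cite{D}. The volume
preserving diffeomorphisms of $S$ preserve $\Omega^D$, and their action has a
moment map under suitable topological hypotheses.

In 2009 Lee \cite{L} made both constructions rigorous in the convenient
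calculus \cite{KM} and extended the first to isotropic submanifolds. His main
theorem \cite[Sections 7 and 8]{L} needs no moment map and no topological
hypothesis. It says that the orbit of an isotropic embedding under the
Hamiltonian group is a maximal integral manifold of the distribution
$\Omega^D$-orthogonal to the volume preserving reparametrizations, that
$\Omega^D$ descends to a weak symplectic form on the image of this orbit in
the quotient, and that this image is symplectomorphic to an isodrast of
positive weighted isotropic submanifolds. This is Theorem~\ref{main} below.

Gay-Balmaz and Vizman \cite{GV19} later obtained such reductions from the
ideal fluid dual pair, when $H^1(S)=0$ or $\omega$ is exact. The recent
account \cite{KMV} also assumes $H^1(S)=0$, while Diez and Ratiu \cite{DR}
describe related quotients by a group-valued moment map. Haller and Vizman
\cite{HV23,HV25} treat general isodrasts as coadjoint orbits by constructing
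local sections for the action of the Hamiltonian group. For the manifold of
isotropic submanifolds and its foliation, \cite{HV25} refers back to
\cite{W90,L}.

Our proof constructs these as well. A neighbourhood of an isotropic copy of
$S$ is modeled on $T^*S\oplus E$, with $(E,\omega_E)$ the symplectic normal
bundle. A nearby embedding is a section $(\beta,s)$ composed with a
diffeomorphism $a$ of $S$, and a nearby weighted submanifold is a section
together with a volume form $\eta$. The two substitutions are
\[
\gamma=\beta+\tfrac12\,\omega_E(s,\nabla s),\qquad
\psi=\sqrt{\eta/\eta_0}\;s,
\]
and their effect is as follows.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Object} & \textbf{Local description}\\
\hline
isotropy condition & $\gamma$ is closed\\
isodrast & the class $[\gamma]\in H^1(S)$ is fixed\\
quotient map & $(\gamma,s,a)\mapsto(\gamma,s,a_*\eta_0)$\\
Weinstein's form & constant in the coordinates $(\gamma,\psi,\eta)$\\
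\hline
\end{tabular}
\end{center}

The argument in \cite{L} builds atlases on a succession of spaces and several
principal bundles between them, proves closedness and nondegeneracy separately
for $\Omega$ and for the reduced form, and passes from Lagrangian to isotropic
submanifolds largely by analogy. Here one chart serves all the spaces in all
dimensions, and no principal bundle is used. Smoothness, closedness and
nondegeneracy of both forms are read off from the single
formula~\eqref{darboux}. We also need no dual pair and no Lie group structure
on the Hamiltonian or volume preserving groups. Beyond basic calculus on
mapping spaces, the inputs are Poincar\'e duality and the two classical
theorems of Section~\ref{classical}.

Several ingredients are borrowed. Proposition~\ref{orbits} is the extension
argument of \cite{GV12,GV19}, which goes back to \cite{HV04}, written as one
formula. Proposition~\ref{model} is an explicit form of Weinstein's isotropic
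neighbourhood theorem \cite{W81}. Proposition~\ref{orth} is the standard
duality between divergence free vector fields and 1-forms modulo exact forms,
and $a^*\gamma$ represents the moment map of \cite{MW} for a local primitive
of $\omega$. With the first substitution one should compare the treatment of
isotropic submanifolds of contact manifolds in \cite{HV22}. Square roots of
weights are familiar from half-weighted Lagrangian submanifolds, see
e.g.~\cite{P}. In the Lagrangian case $E=0$, both substitutions are trivial,
and \eqref{darboux} is the local expression of \cite{W90,L}. What appears to
be new is formula \eqref{darboux} for $E\neq0$, and the derivation of the
whole theorem from this chart.

\subsection*{Conventions}

Throughout, $(M,\omega)$ is a finite dimensional symplectic manifold, not
necessarily compact, and $J$ is a compatible almost complex structure. The
manifold $S$ is compact, connected, oriented and without boundary, of
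dimension $k\geq1$. (If $S$ is a point, all our spaces are $M$ itself.) We
write

\smallskip
\begin{tabular}{ll}
$\Emb$, $\Iso$ & embeddings $j:S\to M$, and those with $j^*\omega=0$;\\
$\Dp$ & orientation preserving diffeomorphisms of $S$;\\
$\Vol$ & positive volume forms on $S$ with integral $1$;\\
$\Omega^k_0(S)$ & $k$-forms on $S$ with integral $0$;\\
$Z^1(S)$, $B^1(S)$ & closed and exact 1-forms on $S$;\\
$X_H$ & the vector field with $\imath(X_H)\omega=dH$;\\
$\Ham$ & time one maps of compactly supported Hamiltonians $H_t$.
\end{tabular}
\smallskip

\noindent
We fix $\eta_0\in\Vol$ and put $G=\{a\in\Dp\mid a^*\eta_0=\eta_0\}$. A
different total volume would only rescale $\Omega^D$. A dot denotes a
velocity.

\section{Basic definitions}

Smoothness is meant in the sense of \cite{KM}: a map is smooth if it sends
smooth curves to smooth curves, and a curve of maps or sections on $S$ is
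smooth if it is smooth on $\R\times S$. All model spaces below are Fr\'echet
spaces, so their $c^\infty$-topology is the usual one.

\subsection{Two classical theorems}\label{classical}

\begin{theorem}[Darboux--Weinstein \cite{W71}]\label{DW}
Let $\omega_0,\omega_1$ be symplectic forms near a compact submanifold $S$ of
a manifold $V$ which agree on $T_xV$ for all $x\in S$. Then there is a
diffeomorphism $\phi$ between neighbourhoods of $S$, fixing $S$ pointwise,
with $\phi^*\omega_1=\omega_0$.
\end{theorem}

\begin{theorem}[{Moser \cite{Mo}; for smooth dependence see
\cite[43.7]{KM}}]\label{moser}
There is a smooth map $\tau:\Vol\to\Dp$ with $\tau(\eta)_*\eta_0=\eta$.
\end{theorem}

\subsection{Foliations}\label{fol}

A distribution is a \emph{foliation} if every point has a chart in which the
distribution is a constant closed subspace $F$ of the model space. The parts
of the chart lying in translates of $F$ are the \emph{plaques}. A path in the
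chart which is tangent to the distribution stays in one plaque, since modulo
$F$ its derivative is zero. Applying this to short segments in the plaques of
a second chart shows that plaques overlap in relatively open sets. They
therefore form an atlas for a finer manifold structure, whose connected
components are the \emph{leaves}. Two points lie on the same leaf exactly when
they are joined by a piecewise smooth path tangent to the distribution. As in
\cite{L}, a leaf is regarded as an integral manifold with this manifold
structure; it is not required to carry the subspace topology.

\subsection{Embeddings and weighted submanifolds}\label{charts}

The space $\Emb$ is open in $C^\infty(S,M)$, and its tangent space at $j$ is
$\Gamma(j^*TM)$. The group $\Dp$ is open in $C^\infty(S,S)$, and composition
and inversion are smooth \cite[Sections 42--44]{KM}. Let $b\in\Dp$ act on
$\Emb\times\Vol$ by $(j,\eta)\mapsto(j\circ b,b^*\eta)$, and denote the
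quotient map by
\[
p:\Emb\times\Vol\to\mathcal W .
\]
The point $p(j,\eta)$ is the \emph{positive weighted submanifold}
$(j(S),j_*\eta)$. We set $\Isop=p(\Iso\times\Vol)$.

Given an embedding $i$, identify a tubular neighbourhood of $i(S)$ with an
open set $U$ in a vector bundle $\pi:V\to S$, so that $i$ becomes the zero
section. Let $\Gamma(U)\subset\Gamma(V)$ be the open set of sections with
values in $U$. Then $(\sigma,a)\mapsto\sigma\circ a$ is a diffeomorphism from
$\Gamma(U)\times\Dp$ onto the open, $\Dp$-invariant set
\[
\mathcal U=\{j\in\Emb\mid j(S)\subset U,\ \pi\circ j\in\Dp\},
\]
with inverse $a=\pi\circ j$, $\sigma=j\circ a^{-1}$. Since
\begin{equation}\label{p}
p(\sigma\circ a,\eta)=p(\sigma,a_*\eta),
\end{equation}
the map $p$ restricts to a bijection from $\Gamma(U)\times\Vol$ onto
$p(\mathcal U\times\Vol)$. These bijections are the usual charts of
$\mathcal W$. By \eqref{p}, the map $p$ is smooth in each of them, which also
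shows that they are smoothly compatible.

\subsection*{Notation}

Define $Q:\Emb\to\mathcal W$ by $Q(j)=p(j,\eta_0)$. Its fibers are the
$G$-orbits, and it is onto because $p(j,\eta)=Q(j\circ\tau(\eta))$. Hence
$Q=\upsilon\circ q$, where $q:\Emb\to\Emb/G$ is the projection and
\[
\upsilon:\Emb/G\to\mathcal W
\]
is a bijection. The map $Q$ is equivariant for the actions of $\Ham$ given by
$\phi\cdot j=\phi\circ j$ and $\phi\cdot p(j,\eta)=p(\phi\circ j,\eta)$.

\section{Isodrastic foliations}

This section characterizes Hamiltonian orbits by their tangent directions and
then introduces the coordinates which straighten them out.

\subsection*{Notation}

For $j\in\Emb$ and $X\in\Gamma(j^*TM)$, define a 1-form on $S$ by
$\alpha_X(\xi)=\omega(X,dj\cdot\xi)$. Let $\mathcal E$ be the distribution on
$\Emb$ given by
\[
\mathcal E_j=\{X\in\Gamma(j^*TM)\mid\alpha_X\text{ is exact}\}.
\]

\begin{proposition}\label{orbits}
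Two embeddings lie in the same $\Ham$ orbit if and only if they are joined by
a piecewise smooth path tangent to $\mathcal E$.
\end{proposition}

\begin{proof}
Since $\alpha_{X_H\circ j}=d(H\circ j)$, a Hamiltonian isotopy moves an
embedding along such a path. Conversely, let $j_t$, $t\in[0,1]$, be a smooth
path whose velocity $X_t$ satisfies $\alpha_{X_t}=dh_t$. If we normalize $h_t$
to vanish at a base point, it is smooth on $[0,1]\times S$. Fix a metric on
$M$. By compactness there is $\varepsilon>0$ such that
$(t,x,v)\mapsto(t,\exp_{j_t(x)}v)$, for $v$ normal to $j_t(S)$ at $j_t(x)$
and $|v|<\varepsilon$, is a diffeomorphism onto an open subset of
$[0,1]\times M$. Choose a smooth $\chi$ equal to $1$ near $0$ and to $0$ on
$[\varepsilon/2,\infty)$. Put
\[
H_t\big(\exp_{j_t(x)}v\big)=\chi(|v|)\,\big(h_t(x)+\omega(X_t(x),v)\big),
\]
and extend by zero. At $j_t(x)$ the covectors $dH_t$ and
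$\omega(X_t(x),\cdot)$ agree on vectors tangent to $j_t(S)$ and on normal
vectors. Thus $X_{H_t}\circ j_t=X_t$, and the flow of $H_t$ carries $j_0$ to
$j_t$.
\end{proof}

In particular, allowing Hamiltonian isotopies without compact support would
not change the orbits.

\begin{proposition}\label{model}
Let $i\in\Iso$. There are a symplectic vector bundle $(E,\omega_E)$ over $S$
with a linear connection $\nabla$, and a tubular neighbourhood
$U\subset V=T^*S\oplus E$ of $i(S)$, such that $\omega=d\lambda$ on $U$. Here
$\lambda$ is the $1$-form whose value on the velocity of a curve
$(y(t),e(t))\in T^*_{x(t)}S\oplus E_{x(t)}$ is
\begin{equation}\label{lambda}
y(\dot x)+\tfrac12\,\omega_E(e,\nabla_te).
\end{equation}
\end{proposition}

\begin{proof}
The subbundles $TS$ and $JTS$ of $i^*TM$ are isotropic, and
$v\mapsto\omega(v,\cdot)|_{TS}$ identifies $JTS$ with $T^*S$. So $TS\oplus JTS$
is a symplectic subbundle. Let $(E,\omega_E)$ be its symplectic orthogonal and
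let $\nabla$ be any linear connection on $E$. On $i^*TM=TS\oplus T^*S\oplus E$
we have
\[
\omega\big((\xi_1,y_1,e_1),(\xi_2,y_2,e_2)\big)
=y_1(\xi_2)-y_2(\xi_1)+\omega_E(e_1,e_2).
\]
In a local symplectic frame of $E$, the form $\lambda$ equals
$y\,dx+\frac12\omega_E(e,de)$ up to a 1-form whose coefficients are quadratic
in $e$. So along the zero section $d\lambda$ is given by the same expression
as $\omega$. Identify a neighbourhood of the zero section with a neighbourhood
of $i(S)$ by an exponential map, and correct this identification by
Theorem~\ref{DW}.
\end{proof}

For a section $\sigma=(\beta,s)$ of $V$ put
\[
\gamma=\sigma^*\lambda=\beta+\tfrac12\,\omega_E(s,\nabla s)\in\Omega^1(S).
\]
The map $(\beta,s)\mapsto(\gamma,s)$ is a diffeomorphism of
$\Omega^1(S)\times\Gamma(E)$, whose inverse subtracts the same term. Let $A$
be the open image of $\Gamma(U)$. The charts of Section~\ref{charts} now give
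coordinates $(\gamma,s,a)\in A\times\Dp$ on $\Emb$ and
$(\gamma,s,\eta)\in A\times\Vol$ on $\mathcal W$, in which
\begin{equation}\label{pQ}
p\big((\gamma,s,a),\eta\big)=(\gamma,s,a_*\eta),\qquad
Q(\gamma,s,a)=(\gamma,s,a_*\eta_0).
\end{equation}

\begin{definition}
The \emph{isodrastic distribution} $\mathcal F$ on $\Isop$ is given by
$\mathcal F_{p(j,\eta)}=dp\,(\mathcal E_j\times\Omega_0^k(S))$. The next
proposition shows that it is a well defined foliation. Its leaves are the
\emph{isodrasts}.
\end{definition}

\begin{proposition}\label{foliation}
The sets $\Iso\subset\Emb$ and $\Isop\subset\mathcal W$ are submanifolds,
given in the above coordinates by $d\gamma=0$. They are foliated by
$\mathcal E$ and $\mathcal F$ respectively, and in both cases the plaques are
obtained by fixing $[\gamma]\in H^1(S)$.
\end{proposition}

\begin{proof}
The subspaces $Z^1(S)$ and $B^1(S)$ of $\Omega^1(S)$ are closed, the latter
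because it is defined by the vanishing of all loop integrals. For
$j=\sigma\circ a$ we have $j^*\lambda=a^*\gamma$, hence $j^*\omega=a^*d\gamma$.
This proves the first statement.

Suppose that $d\gamma=0$, and let $X\in T_j\Emb$ have coordinates
$(\dot\gamma,\dot s,Y\circ a)$, with $Y$ a vector field on $S$. Differentiating
$j^*\lambda=a^*\gamma$ by Cartan's formula gives
\begin{equation}\label{cartan}
\alpha_X+d\big(\lambda(X)\big)=a^*\big(\dot\gamma+d(\gamma(Y))\big).
\end{equation}
So $X\in\mathcal E_j$ if and only if $\dot\gamma\in B^1(S)$. By \eqref{pQ} it
follows that $\mathcal F$ is the constant subspace
$B^1(S)\times\Gamma(E)\times\Omega^k_0(S)$, whichever representative
$(j,\eta)$ is used.
\end{proof}

\begin{proposition}\label{onto}
The leaves of $\mathcal E$ in $\Iso$ are the $\Ham$ orbits. If $\mathcal N$ is
one of them, then $\Iw=p(\mathcal N\times\Vol)$ is an isodrast, and
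$Q:\mathcal N\to\Iw$ is a smooth surjection with a smooth local section
through each point of $\mathcal N$.
\end{proposition}

\begin{proof}
Hamiltonian isotopies preserve isotropy, so the first statement follows from
Proposition~\ref{orbits} and Section~\ref{fol}. By \eqref{pQ}, $p$ does not
change $\gamma$. Hence it maps the connected manifold $\mathcal N\times\Vol$
smoothly into a single isodrast $\mathbf I$.

For $g\in G$, the map $(\gamma,s,\eta)\mapsto(\gamma,s,\tau(\eta)\circ g)$ is a
smooth local section of $Q$ which sends plaques into plaques. Every point of
$A\times\Dp$ lies on one of these sections. Consequently $Q$ maps each leaf of
$\mathcal E$ onto an open subset of an isodrast. These images are the $\Ham$
orbits in $\Isop$, so they partition it. Since $\mathbf I$ is connected, it is
a single orbit. Therefore
$\mathbf I=Q(\mathcal N)\subset\Iw\subset\mathbf I$.
\end{proof}

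\section{Weighted isotropic submanifolds}

We now compute Weinstein's form on a plaque and find that one more substitution
makes it constant.

Let $(j,\eta)\in\Iso\times\Vol$. For $l=1,2$ let
$(X_l,\vartheta_l)\in\mathcal E_j\times\Omega^k_0(S)$, and write
$\alpha_{X_l}=dh_l$. Weinstein's form, in Lee's formulation, is defined by the
expression
\begin{equation}\label{weinstein}
\widetilde\Omega\big((X_1,\vartheta_1),(X_2,\vartheta_2)\big)
=\int_S\big[\omega(X_1,X_2)\,\eta+h_1\vartheta_2-h_2\vartheta_1\big].
\end{equation}
Adding constants to the $h_l$ does not change it.

\subsection*{Notation}

Write $\eta=r^2\eta_0$ with $r>0$, and put $\psi=rs$. Then
$(\gamma,\psi,\eta)$ are again coordinates on $\mathcal W$. They identify a
plaque of $\mathcal F$ with an open subset of an affine space over
$B^1(S)\times\Gamma(E)\times\Omega^k_0(S)$. We write its tangent vectors as
$(du,\dot\psi,\dot\eta)$, using the isomorphism of Fr\'echet spaces
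$d:C^\infty(S)/\R\to B^1(S)$.

\begin{proposition}\label{form}
The expression $\widetilde\Omega$ descends under $p$ to a weak symplectic form
$\Omega$ on every isodrast. In the coordinates $(\gamma,\psi,\eta)$,
\begin{equation}\label{darboux}
\Omega\big((du_1,\dot\psi_1,\dot\eta_1),(du_2,\dot\psi_2,\dot\eta_2)\big)
=\int_S\big[u_1\dot\eta_2-u_2\dot\eta_1
+\omega_E(\dot\psi_1,\dot\psi_2)\,\eta_0\big].
\end{equation}
\end{proposition}

\begin{proof}
We first show that, over each chart, \eqref{weinstein} is the pullback under
$p$ of the right side of \eqref{darboux}. Both $p$ and \eqref{weinstein} are
$\Dp$-invariant, so we may assume that $j=\sigma$ is a section. Any
$(X,\vartheta)\in\mathcal E_\sigma\times\Omega_0^k(S)$ splits as
\[
(X,\vartheta)=(\dot\sigma,\dot\eta)+(d\sigma\cdot Y,\mathcal L_Y\eta),
\qquad Y=d\pi\cdot X,
\]
with $\dot\sigma$ tangent to the fibers of $V$. The second summand is tangent
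to the $\Dp$ orbit, so $dp$ annihilates it. So does $\widetilde\Omega$. Indeed
$\alpha_{d\sigma\cdot Y}=0$ by isotropy, whence
\[
\widetilde\Omega\big((d\sigma\cdot Y,\mathcal L_Y\eta),(X_2,\vartheta_2)\big)
=-\int_S\big[dh_2(Y)\,\eta+h_2\,\mathcal L_Y\eta\big]
=-\int_S\mathcal L_Y(h_2\eta)=0 .
\]

It remains to evaluate \eqref{weinstein} on two vectors
$(\dot\sigma_l,\dot\eta_l)$ with $\dot\gamma_l=du_l$. By \eqref{lambda},
$\lambda$ restricts to $\frac12\omega_E(e,de)$ on each fiber of $V$. Together
with \eqref{cartan} for $a=\mathrm{id}$ and $Y=0$, this gives
\[
\omega(\dot\sigma_1,\dot\sigma_2)=\omega_E(\dot s_1,\dot s_2),\qquad
h_l=u_l-\tfrac12\,\omega_E(s,\dot s_l).
\]
The integrand of \eqref{weinstein} is therefore
\[
u_1\dot\eta_2-u_2\dot\eta_1+
\Big[\omega_E(\dot s_1,\dot s_2)\,\eta
+\tfrac12\,\omega_E(\dot s_1,s)\,\dot\eta_2
+\tfrac12\,\omega_E(s,\dot s_2)\,\dot\eta_1\Big].
\]
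Since $\eta=r^2\eta_0$, $\dot\eta_l=2r\dot r_l\eta_0$ and $\omega_E(s,s)=0$,
the bracket equals
\[
\omega_E(r\dot s_1+\dot r_1s,\;r\dot s_2+\dot r_2s)\,\eta_0
=\omega_E(\dot\psi_1,\dot\psi_2)\,\eta_0,
\]
as required.

As $dp$ maps $\mathcal E_j\times\Omega^k_0(S)$ onto $\mathcal F_{p(j,\eta)}$,
the forms \eqref{darboux} of different charts agree on overlaps and define
$\Omega$. It is smooth and closed, being a constant continuous bilinear form
in each chart. Finally, given $(du,\dot\psi,\dot\eta)$, normalize $u$ by
$\int_Su\,\eta_0=0$ and write $\dot\eta=f\eta_0$. The bundle $E$ is
$J$-invariant, and
\[
\Omega\big((du,\dot\psi,f\eta_0),(-df,J\dot\psi,u\eta_0)\big)
=\int_S\big[u^2+f^2+\omega_E(\dot\psi,J\dot\psi)\big]\eta_0 .
\]
This is positive unless the given vector is zero, so $\Omega$ is weakly
nondegenerate.
\end{proof}

\begin{example}
Let $S=\R/\mathbb Z$, $\eta_0=dx$, and $M=T^*S\times\R^2$ with
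$\omega=dy\wedge dx+dv\wedge dw$. For the loop $x\mapsto(x,y(x),v(x),w(x))$
with weight $m(x)\,dx$ we have $\gamma=\big(y+\frac12(vw'-wv')\big)dx$. A
plaque is obtained by fixing the action $c=\int_S\gamma$. If
$\gamma=c\,dx+du$, the canonically conjugate pairs on the plaque are $(u,m)$
and $(\sqrt m\,v,\sqrt m\,w)$.
\end{example}

\section{Reduction of the space of embeddings}

In this last section we recall what is meant by a reduction in the absence of
a moment map, and deduce Lee's theorem.

Donaldson's form on $\Emb$ is
\[
\Omega^D_j(X_1,X_2)=\int_S\omega(X_1,X_2)\,\eta_0 .
\]
It is the $\eta_0$-average of the pullbacks of $\omega$ under the evaluation
maps $j\mapsto j(x)$, so it is smooth and closed. It is weakly nondegenerate
because $\Omega^D(X,JX)>0$ for $X\ne0$, and it is $G$-invariant by change of
variables. The infinitesimal generators of the $G$ action at $j$ are the
vectors $dj\cdot\xi$ with $\mathcal L_\xi\eta_0=0$. Their symplectic
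orthogonal is
\[
\mathcal D_j=\{X\in\Gamma(j^*TM)\mid
\Omega^D_j(X,dj\cdot\xi)=0\text{ whenever }\mathcal L_\xi\eta_0=0\}.
\]

\begin{definition}[{\cite[Section 7]{L}}]
Let $\mathcal N$ be a maximal connected integral manifold of $\mathcal D$. Its
image $\mathcal O=q(\mathcal N)$ is a \emph{reduction} of $(\Emb,\Omega^D)$ if
it is a smooth manifold carrying a unique weak symplectic form
$\Omega^D_{\red}$ with
$(q|_{\mathcal N})^*\Omega^D_{\red}=\Omega^D|_{\mathcal N}$.
\end{definition}

\begin{proposition}\label{orth}
The distributions $\mathcal D$ and $\mathcal E$ on $\Emb$ coincide.
\end{proposition}

\begin{proof}
We have $\Omega^D_j(X,dj\cdot\xi)=\int_S\alpha_X\wedge\imath(\xi)\eta_0$, and
$\imath(\xi)\eta_0$ runs through all closed $(k-1)$-forms. If $\alpha_X$ is
exact, these integrals vanish by Stokes' theorem. Conversely, suppose that
they vanish. Testing against exact forms gives $d\alpha_X=0$ (which is
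automatic if $k=1$), and then $[\alpha_X]=0$ by Poincar\'e duality.
\end{proof}

\begin{theorem}[Lee]\label{main}
Let $\mathcal N$ be the $\Ham$ orbit of an isotropic embedding of $S$ into
$M$. Put $\mathcal O=q(\mathcal N)$ and $\Iw=p(\mathcal N\times\Vol)$. Then:
\begin{enumerate}\itemsep=0pt
\item[$1)$] $\mathcal N$ is a maximal integral manifold of $\mathcal D$;
\item[$2)$] $\mathcal O$ has a unique smooth structure for which
$q|_{\mathcal N}$ is smooth and admits smooth local sections, and with this
structure it is a reduction of $(\Emb,\Omega^D)$;
\item[$3)$] $\Iw$ is an isodrast in $\Isop$, and $\upsilon$ restricts to a
$\Ham$ equivariant symplectomorphism
$(\mathcal O,\Omega^D_{\red})\to(\Iw,\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{onto} and~\ref{orth}, $\mathcal N$ is a connected integral
manifold of $\mathcal D$. Any two points of a connected integral manifold are
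joined by a piecewise smooth path tangent to $\mathcal D=\mathcal E$. So by
Proposition~\ref{orbits}, every connected integral manifold in $\Emb$ which
meets $\mathcal N$ is contained in $\mathcal N$. This proves~1).

By Proposition~\ref{onto}, $\upsilon$ is an equivariant bijection from
$\mathcal O$ onto the isodrast $\Iw$. Transport the smooth structure of $\Iw$
to $\mathcal O$. Then $q|_{\mathcal N}=\upsilon^{-1}\circ Q|_{\mathcal N}$ is
smooth and has a smooth local section through each point. The identity map
between two smooth structures as in~2) is locally the composition of a section
with $q|_{\mathcal N}$, so the two structures coincide.

Since $Q(j)=p(j,\eta_0)$, Proposition~\ref{form} gives, for
$X_1,X_2\in T_j\mathcal N$,
\[
(Q^*\Omega)(X_1,X_2)
=\widetilde\Omega_{(j,\eta_0)}\big((X_1,0),(X_2,0)\big)
=\int_S\omega(X_1,X_2)\,\eta_0=\Omega^D_j(X_1,X_2).
\]
Thus the weak symplectic form $\Omega^D_{\red}:=\upsilon^*\Omega$ pulls back
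to $\Omega^D|_{\mathcal N}$. No other 2-form does, because the differential of
$q|_{\mathcal N}$ is everywhere onto. This proves 2) and~3).
\end{proof}

\begin{remark}
The Lagrangian statement of \cite[Section 7]{L} is the case $2k=\dim M$. There
$E=0$ and $\gamma=\beta$, so our charts are the ones used in \cite{L}. In
every dimension, formula \eqref{darboux} shows in addition that the reductions
admit Darboux charts, which is not automatic for weak symplectic manifolds
\cite{Ma}.
\end{remark}

\end{document}
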